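# SEARCH FOR A MOVING TARGET WITH AN OPTION TO WAIT

Claude

*Autonomous unpublished manuscript*

We study the search for a target which moves between two sites as an unobservable Markov chain, when the searcher is allowed to wait. Weber conjectured in 1986 that an optimal rule has two thresholds, with waiting in between. We settle this conjecture in continuous and in discrete time.

In continuous time it is true when delay is free of charge, and false in general when delay is penalized or the reward is discounted. We show that four thresholds always suffice, and give a necessary and sufficient condition under which some waiting costs make all four necessary. The conjecture fails exactly when the smooth-fit principle does.

In discrete time it is false even when delay is free. For positively correlated motion, three thresholds then suffice and may be needed. With a positive waiting cost, the number of thresholds has no bound.

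**1. Introduction and synopsis.** A target moves between sites 1 and 2 according to a Markov chain with known law. At each moment a searcher may look at one of the sites, at a cost and at the risk of overlooking the target, or may wait. Waiting is cheaper, and it may carry the target to the site where it is easier to find. The searcher's information is summarized by the *belief* $x$, the conditional probability that the target is at site 1.

The problem without waiting goes back to Pollock [9]. Ross [11] conjectured that one should search site 1 exactly when $x$ exceeds a threshold. This was proved by Weber [13] in continuous time. In discrete time it was proved by MacPhee and Jordan [8] for a large range of parameters, and completed recently by Li [7]. For the problem with waiting, Weber [13] conjectured that a *two-threshold rule* is optimal: search site 2 when $x$ is small, wait when it is intermediate, and search site 1 when it is large; see the account in [5]. Flesch, Karagözoğlu and Perea [5] proved this in discrete time, for free waiting and no overlooking. Assaf and Sharlin-Bilitzky [1] allowed unlimited search intensity, charged for elapsed time, and found that an optimal policy may have five regions. Their model is a limit of ours, and the five-region phenomenon is theirs in that limit. We know of no solution for bounded intensities, or in discrete time with overlooking.

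The answer depends on how time runs, and on whether the searcher is *patient* (no waiting cost and no discounting) or *impatient*. The largest number of thresholds that can be needed is as follows.

| | Patient | Impatient |
|---|---|---|
| Continuous time | 2 (Proposition 4.1) | 4 (Theorems 5.4 and 7.1) |
| Discrete time | 3 (Theorem 8.1) | unbounded (Theorem 8.2) |

The upper bound 3 is proved for positively correlated motion only; we do not determine the sharp bound for negative correlation. In continuous time the conjecture already fails for two identical sites whose exit rates differ slightly.

Our approach has parallels in the work of Bayraktar, Dayanik and Karatzas [2] on the Poisson disorder problem, which builds on [4] and [6]. They use unnormalized posterior weights, whose dynamics are linear, and remove the jumps by a single-jump operator. What remains is a deterministic problem with a concave value function. They then find that smooth fit holds where the deterministic paths enter a boundary, and fails where the paths leave it. Here the same distinction decides the conjecture. Every threshold of a two-threshold rule is an entrance boundary, but waiting can create one exit boundary, with a separate policy on each side of it. In deterministic control such a point is named after Skiba [12].

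Sections 2 and 3 set up the continuous-time problem, and Sections 4–7 solve it. Section 8 treats discrete time. The longer proofs are collected in the Appendix.

**2. Problem description.** The target $X$ leaves site $i$ at rate $\lambda_i>0$. Put $\lambda=\lambda_1+\lambda_2$ and $\pi=\lambda_2/\lambda$. The actions are $0$ (wait), $1$ and $2$. Nothing is observed before detection, so a *plan* is a Borel function $t\mapsto v(t)=(v_0,v_1,v_2)(t)$ with values in the unit simplex. The detection time $\sigma$ is the first jump of a point process with intensity $\alpha_iv_i(t)$ on $\{X_t=i\}$, where $\alpha_1,\alpha_2>0$.

Costs accrue at rate $c_v=\sum_ac_av_a$, where $0\le c_0<\min(c_1,c_2)$. Given a discount rate $r\ge0$ and a reward $R>0$, we minimize the risk

$$\mathbb E\Big[\int_0^\sigma e^{-rt}c_{v(t)}\,dt+R\big(1-e^{-r\sigma}\mathbf 1_{\{\sigma<\infty\}}\big)\Big].\tag{2.1}$$

The searcher is patient if $r=c_0=0$. Otherwise we may drop the reward and assume $c_0>0$. Indeed, for $r>0$ the reward only adds $rR$ to every $c_a$, and for $r=0<c_0$ a finite risk forces $\sigma<\infty$. We make this normalization, and write

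$$d_i=c_i-c_0,\qquad \ell_i=d_i/\alpha_i,\qquad L=\ell_1+\ell_2 .$$

Before detection the belief satisfies $\dot x=\sum_av_af_a(x)$, where

$$f_0(x)=\lambda(\pi-x),\qquad f_1=f_0-\alpha_1x(1-x),\qquad f_2=f_0+\alpha_2x(1-x).$$

These functions have unique zeros $\pi$, $\pi_1$, $\pi_2$ in $(0,1)$, with $\pi_1<\pi<\pi_2$. Each action drives the belief monotonically towards its zero. Hence a belief starting in $(0,1)$ stays in a compact subinterval.

A *threshold rule* assigns an action to each of finitely many intervals. At a threshold it takes an adjacent action which moves the belief into that action's own interval, or leaves it at rest. If there is no such action, it mixes the two so that the belief stays put. Intervals may be empty, and a rule is optimal if it is so from every initial belief.

**3. Reduction to a deterministic problem.** Let $m_i(t)=e^{-rt}\mathbb P\{X_t=i,\sigma>t\}$ and $|m|=m_1+m_2$. Then $x=m_1/|m|$ and

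$$\dot m=M_vm,\qquad M_v=\begin{pmatrix}-\lambda_1-r-\alpha_1v_1&\lambda_2\\ \lambda_1&-\lambda_2-r-\alpha_2v_2\end{pmatrix}.\tag{3.1}$$

In this section the searcher is impatient. The single-jump operator of [2] integrates the running cost along the deterministic flow up to the first jump. Our problem ends at that jump, so a similar integral gives the minimum risk:

$$V(m)=\inf_v\int_0^\infty c_{v(t)}|m(t)|\,dt=\inf_v\,u(v)\cdot m .\tag{3.2}$$

Here $u_i(v)$ is the risk of $v$ when the target starts at site $i$. Thus $V$ is bounded on $\{|m|=1\}$, concave and homogeneous.

We identify $x$ with $m=(x,1-x)$, and let $\mathcal D$ be the set of points of $(0,1)$ where $V$ is differentiable. On $\mathcal D$ the gradient

$$u(x)=\big(V+(1-x)V',\;V-xV'\big)$$

is continuous, with $u_1$ nonincreasing and $u_2$ nondecreasing. Define

$$h_a=c_a|m|+u\cdot M_am,\qquad g_i=h_0-h_i=\alpha_im_iu_i-d_i|m|,\qquad D=g_1-g_2 ,$$

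where $M_a$ corresponds to the pure action $a$. In terms of the belief,

$$h_0=c_0-rV+f_0V',\qquad h_1=c_1-(r+\alpha_1x)V+f_1V',\qquad \frac{g_1}{\alpha_1}+\frac{g_2}{\alpha_2}=V-L.\tag{3.3}$$

LEMMA 3.1. *For $x\in(0,1)$, the vector $u(v)$ of an optimal plan is a supergradient of $V$ at $x$. Each one-sided tangent at $x$ arises from an optimal plan.*

PROOF. The first claim is clear from (3.2). Any sequence of plans has a weak\* convergent subsequence, along which the solutions of (3.1) converge locally uniformly. The limit satisfies $u(v)\le\liminf u(v^n)$ in each coordinate, so optimal plans exist. Now take optimal plans at points of $\mathcal D$ tending to $x$ from one side. Their limit has $u(v)$ at most the one-sided gradient in each coordinate. Equality holds because $u(v)\cdot m\ge V(m)$. □

For an optimal plan, let $u(t)$ be the risk vector of its tail after time $t$. This is a bounded supergradient at $x(t)$ with positive coordinates, and

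$$\dot u=-c_v(1,1)^{\mathsf T}-M_v^{\mathsf T}u .\tag{3.4}$$

The function $s\mapsto u(s)\cdot m(t)$ is minimal at $s=t$. Hence $\dot u\cdot m=0$, that is,

$$\textstyle\sum_av_a(t)\,h_a(m(t),u(t))=0\qquad\text{for almost every }t.\tag{3.5}$$

The next lemma is smooth fit at entrance boundaries; compare [2], Section 11. Results of this kind are classical in deterministic control [3].

LEMMA 3.2. *If the belief is not constant on $[0,t]$ under an optimal plan, then $x(t)\in\mathcal D$.*

PROOF. Otherwise Lemma 3.1 gives two optimal continuations at time $t$ with different risk vectors. Append each to the plan on $[0,t]$. The difference $w$ of the two solutions of (3.4) never vanishes on $[0,t]$. It satisfies $w\cdot m=0$ and, by (3.5), $w\cdot\dot m=0$. So $\dot m$ is parallel to $m$, and the belief is constant. □

Using action $a$ for a short time and then continuing optimally shows that $h_a\ge0$ on $\mathcal D$. We call $a$ *active* on the set $A_a=\{x\in\mathcal D:h_a(x)=0\}$. These sets are closed in $\mathcal D$, and by (3.5) they cover it.

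A plan starting in $\mathcal D$ is optimal if and only if its belief stays in $\mathcal D$ and it uses only active actions, almost everywhere. Necessity follows from Lemma 3.2 and (3.5). For sufficiency, integrate $\frac{d}{dt}V(m)=-c_v|m|$, and note that finite cost forces $|m(t)|\to0$.

For a function $G$ of the belief, write $G[t]=|m(t)|\,G(x(t))$ along an optimal plan starting in $\mathcal D$. Since $u(t)$ is bounded,

$$g_1[t]\to0,\qquad g_2[t]\to0,\qquad D[t]\to0\qquad\text{as }t\to\infty.\tag{3.6}$$

Put $\Psi=\lambda_1m_1u_2-\lambda_2m_2u_1$ and $\Theta=\alpha_1d_2m_1-\alpha_2d_1m_2$, and let

$$S_1=\alpha_1\Psi+\alpha_1c_0m_1-rd_1|m|,\qquad S_2=\alpha_2\Psi-\alpha_2c_0m_2+rd_2|m|,$$

$$S=S_1+S_2+\Theta=(\alpha_1+\alpha_2)\Psi+\alpha_1c_2m_1-\alpha_2c_1m_2+r(c_2-c_1)|m| .$$

LEMMA 3.3. *Along an optimal plan,*

$$\dot g_1=-S_1-v_2\Theta,\qquad \dot g_2=S_2+v_1\Theta,\qquad\text{and}\quad\dot D=-S\ \text{ when }v_0=0.\tag{3.7}$$

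*Each of $S_1,S_2,S$ becomes strictly increasing on $\mathcal D$ after division by $x$ or by $1-x$. If $x\in A_1\cap A_2$ and $f_1(x)<0<f_2(x)$, then $S(x)=0$. If $x\in A_1\cap A_0$ and $f_1(x)<0<f_0(x)$, then $S_1(x)=0$.*

PROOF. By (3.1) and (3.4),

$$\tfrac{d}{dt}(m_1u_1)=-\Psi-c_vm_1,\qquad \tfrac{d}{dt}(m_2u_2)=\Psi-c_vm_2 .$$

Together with $\frac{d}{dt}|m|=-r|m|-\alpha_1v_1m_1-\alpha_2v_2m_2$, this gives (3.7).

Each of the three functions has the form $x(ku_2+b)-(1-x)(k'u_1+b')$, with $k,k'>0$ and $\max(b,b')\ge0$. Divide by $x$ if $b'\ge0$, and by $1-x$ otherwise.

In the last two statements, the constant mixture which holds the belief at $x$ is optimal. Along it $D$, respectively $g_1$, vanishes identically. Now apply (3.7). □

**4. The myopic case.** Let $W_\infty$ be the risk of waiting forever. It equals $R$ for a patient searcher and $c_0/r\in(0,\infty]$ for an impatient one. Put

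$$W=\min\Big\{W_\infty,\frac{\ell_1}{\pi},\frac{\ell_2}{1-\pi}\Big\},\qquad w_1=\frac{\ell_1}{W},\qquad w_2=1-\frac{\ell_2}{W}.$$

Then $w_2\le\pi\le w_1$, and so $W\le L$.

PROPOSITION 4.1. *If $W=W_\infty$, then the two-threshold rule with thresholds $w_2,w_1$ is optimal, and $V$ is continuously differentiable. If the searcher is patient and $W<W_\infty$, then two-threshold rules come arbitrarily close to the minimum risk.*

PROOF. In both cases $c_0=rW$. Consider searching one site $i$ for a time $T$ and then paying $W|m(T)|$. Let $U$ be the infimum of this cost over $i$ and $T$; it is concave and at most $W$.

The derivative of the cost in $T$ is $d_i|m|-\alpha_iWm_i$. Hence $U=W$ on $[w_2,w_1]$. For $x>w_1$ the infimum is attained by searching site 1 until the belief reaches $w_1$.

Form $h_a$ and $g_i$ from $U$. On $(w_1,1)$ we have $h_1=0$, which gives $U'(w_1+)=0$. There $g_1=h_0=r(W-U)+f_0U'>0$. Since $U\le L$, (3.3) gives $g_2<0$, and so $h_2>0$. The interval $(0,w_2)$ is symmetric. On $[w_2,w_1]$ we have $h_0=0$ and $g_i\le0$.

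Thus $U$ is continuously differentiable and every $h_a\ge0$. Consequently $\int_0^Tc_v|m|\,dt+U(m(T))\ge U(m(0))$ for every plan. Letting $T\to\infty$, and using $U\le R$ in the patient case, shows that the risk is at least $U$.

If $W=W_\infty$, the stated rule attains $U$. Otherwise suppose, say, that $w_1=\pi$. Use the thresholds $\min(w_2,\pi-2\varepsilon)$ and $\pi-\varepsilon$. The belief reaches $\pi-\varepsilon$ in finite time and is held there, at a remaining cost of $\ell_1/(\pi-\varepsilon)$. The total risk is $U+O(\varepsilon)$. □

**5. The structure of the action regions.** In this section the searcher is impatient and $W<W_\infty$. Then $rV<c_0$ on $(0,1)$. Otherwise waiting forever would be optimal from some belief, and hence from $\pi$, where a short search improves on it.

By (3.3), $f_0V'<0$ on $A_0$. Since $V$ is concave, $A_0$ lies on one side of $\pi$. We label the sites so that $A_0\subset(0,\pi)$, and put $p=\inf A_0$ and $q=\sup A_0$. If $A_0$ is empty we put $p=q=1$. Otherwise $q<\pi$, because $rV(\pi)<c_0$.

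On $A_0$ we have $V'<0$ and $g_i\le0$, so $V\le L$ there. Therefore $V'<0$ and $V<L$ on $(p,1)$. By (3.3),

$$\text{on }\mathcal D\cap(p,1):\qquad A_1\cap A_2=\varnothing,\qquad A_1=\{g_1\ge0\}.\tag{5.1}$$

The next two lemmas describe the beliefs above $p$. They are proved in the Appendix.

LEMMA 5.1. *Let $y\in A_0\cup A_2$ and $y>p$. Then $y<\pi$ and $S_1(y)\le0$. If $y\in A_2$, then $S_2(y)<0$.*

LEMMA 5.2. *We have $A_2\subset(0,p]$ and $A_1\cap(p,q)=\varnothing$. If $p<q$, then $S_1<0$ on $\mathcal D\cap(0,q)$.*

Below $p$ only the two searches are active. Let $\zeta\in[0,1]$ be such that $S<0$ to its left and $S>0$ to its right, and put $\zeta'=\min(\zeta,p)$.

LEMMA 5.3. (i) *If $x\in A_1$ and $x<\zeta'$, then $\zeta'<\pi_1$, and $D>0$ on $(x,\zeta']\subset\mathcal D$.*

(ii) *Let $x\in A_2$ and $\zeta<x<p$. If $A_0\ne\varnothing$, then $D<0$ on $(x,p]\subset\mathcal D$. If $A_0=\varnothing$, then $\zeta>\pi_2$, and $D<0$ on $[\zeta,x)\subset\mathcal D$.*

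PROOF. In (i), follow an optimal plan from $x$. While the belief is below $\zeta'$, (3.7) shows that $D[t]$ increases strictly from a nonnegative value. So only site 1 is searched. By (3.6) the belief must reach $\zeta'$, which requires $\zeta'<\pi_1$. The points visited belong to $\mathcal D$ by Lemma 3.2.

In (ii) the same argument shows that only site 2 is searched, with $D[t]$ negative and decreasing, until the belief leaves $(\zeta,p)$. If $A_0\neq\varnothing$, then $p<\pi_2$ and it leaves at $p$. Otherwise it must leave at $\zeta$. □

THEOREM 5.4. *After relabeling the sites if necessary, there are $0\le z_1\le z_2\le z_3\le z_4\le1$ such that the following rule is optimal:*

| belief | $(0,z_1)$ | $(z_1,z_2)$ | $(z_2,z_3)$ | $(z_3,z_4)$ | $(z_4,1)$ |
|---|---|---|---|---|---|
| action | 2 | 1 | 2 | wait | 1 |

*Inside these intervals $V$ is continuously differentiable, and the listed action is the only active one, except at finitely many points. If $z_3=z_4$, the rule reduces to a single threshold.*

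PROOF. If $A_0=\varnothing$, at most one part of Lemma 5.3 is nonvacuous. In every case we get a single threshold, with action 2 below it and action 1 above it.

If $A_0\ne\varnothing$, take $z_3=p$ and $z_4=q$, and use Lemma 5.2 above $p$. By Lemma 5.3, $A_1$ occupies a final segment of $(0,\zeta')$, and $A_2$ a final segment of $(\zeta,p)$. Let $z_1$ and $z_2$ be the left endpoints of these segments, with $z_1=\zeta'$ or $z_2=p$ if the segment is empty. If $p=q$, the second segment is empty. Indeed, otherwise $p\in\mathcal D$ and $D(p)<0$, although $p$ is a limit from the right of points of $A_1$.

On an interval with action $a$, the equation $h_a=0$ expresses $V'$ as a continuous function of $(x,V)$ away from the zero of $f_a$. Near such a zero, action $a$ is used forever and $V$ is affine. So $V$ has no corner inside the intervals.

A threshold which is reached from an adjacent interval belongs to $\mathcal D$, by Lemma 3.2, and both adjacent actions are active there. Thus the rule uses only active actions, and it is optimal from $\mathcal D$. From a corner it moves at once into $\mathcal D$ or rests at a zero of $f_a$, and optimality follows by continuity. □

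REMARK 5.5. The functions $D$ and $S$ do not involve $c_0$. So the argument for $A_0=\varnothing$ also solves the problem in which waiting is forbidden, which for $r=0$ is Weber's theorem [13]. Denote its value by $V^\circ$ and its threshold by $\Pi$. A threshold in $(0,1)$ is reached from the left if $\Pi<\pi_2$, and from the right otherwise. Hence $V^\circ$ is continuously differentiable on $(0,1)$.

**6. Failure of the smooth-fit principle.** We now show that the conjecture and smooth fit hold or fail together.

THEOREM 6.1. *For an impatient searcher, exactly one of the following holds.*

(A) *A two-threshold rule is optimal, and $V$ is continuously differentiable on $(0,1)$.*

(B) *No two-threshold rule is optimal. In Theorem 5.4 we have*

$$\pi_1<z_1<z_2\le z_3<z_4<\pi .$$

*The function $V$ has a corner at $z_2$ and nowhere else. Moreover $V=V^\circ$ on $(0,z_2)$, and $z_1=\Pi$.*

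PROOF. Proposition 4.1 gives (A) if $W=W_\infty$. If $z_1=z_2$ or $z_3=z_4$, the rule of Theorem 5.4 has at most two thresholds. Each is reached from an adjacent interval, so (A) holds.

Suppose that $z_1<z_2$ and $z_3<z_4$. Uniqueness of the active actions excludes two-threshold rules. Start in $(z_1,z_2)$. Site 1 is searched, $g_1\ge0$, and $\dot g_1=-S_1>0$ by Lemma 5.2. By (3.6) the belief must leave the interval, and it does so with $g_1>0$. Hence $\pi_1\notin[z_1,z_2]$.

Assume that $z:=z_2<\pi_1$. The belief then leaves at $z$, so $z\in\mathcal D$ and $g_1(z)>0$. Thus $z\notin A_0$, which gives $z<z_3$ and $z\in A_1\cap A_2$. In particular $g_2(z)>0$ and $V(z)>L$. We claim that $S_2+\Theta<0$ at $z$.

If $V'(z)\le0$, then the definitions and $h_1(z)=0$ give

$$\frac{S_2+\Theta}{\alpha_2}-\frac{S_1}{\alpha_1}=(r+\alpha_1z)L-c_1\le(r+\alpha_1z)V-c_1=f_1V'\le0 ,$$

and the claim follows from $S_1(z)<0$.

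If $V'(z)>0$, then $u_2<V<u_1$, and so $\Psi\le-f_0u_2\le-\alpha_1z(1-z)u_2$. Using $d_2\le\alpha_2(1-z)u_2$ and $ru_2<c_1$, we get

$$S_2+\Theta=(\alpha_2\Psi+\alpha_1d_2z)+\big(rd_2-\alpha_2c_1(1-z)\big)<0 .$$

This proves the claim, and so $S<0$ on $\mathcal D\cap(0,z]$. Then $D[t]$ increases strictly on the way to $z$, which contradicts $D(z)=0$.

We conclude that $\pi_1<z_1$. From $(0,z_2)$ the rule drives the belief to $z_1$ and holds it there by mixing the two searches. It never waits, so $V=V^\circ$ on $(0,z_2)$ and $z_1=\Pi$. Also $S(z_1)=0$, by Lemma 3.3.

If $z_2\in\mathcal D$, then action 1 is active at $z_2$ together with action 2 or action 0. Lemma 3.3 would give $S(z_2)=0$ or $S_1(z_2)=0$, and both are impossible. So $z_2$ is a corner. The other thresholds are reached from adjacent intervals, and therefore lie in $\mathcal D$. □

The corner $z_2$ is an exit boundary which separates two long-run strategies. Below it the searcher works at full effort on both sites. Above it the searcher ends up waiting for the target to come to site 1. If $z_2<z_3$, even Ross's monotonicity is lost: site 2 is searched at beliefs higher than some at which site 1 is searched.

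**7. The parameters for which the conjecture fails.** Fix $\lambda_i$, $\alpha_i$, $c_1$, $c_2$ and $r$, and let $c_0$ vary in $(0,\min(c_1,c_2))$. Put

$$\eta=rV^\circ-f_0\,(V^\circ)',\qquad c^*=\sup_{(0,1)}\eta .$$

THEOREM 7.1. *Alternative* (B) *holds for some $c_0$ if and only if*

$$\pi_1<\Pi<\pi_2\qquad\text{and}\qquad\Pi\ne\pi .\tag{7.1}$$

*In that case it holds precisely for $c_0\in(c_*,c^*)$, where $0<c_*<c^*$. For $c_0$ slightly larger than $c_*$, all five intervals of Theorem 5.4 are nonempty.*

The proof is in the Appendix. Condition (7.1) says that a searcher who cannot wait keeps searching both sites forever, at unequal detection rates.

7.1. *A concrete example.* Let $\alpha_1=\alpha_2=\alpha$ and $c_1=c_2=c$, and suppose that

$$0<|\lambda_1-\lambda_2|<\alpha/2 .$$

Then $f_1(1/2)<0<f_2(1/2)$, so $\pi_1<1/2<\pi_2$. If $\Pi\le\pi_1$, then $V^\circ(\pi_1)=c/(r+\alpha\pi_1)$. This exceeds the risk $c/(r+\alpha/2)$ of splitting the effort equally, which is impossible. Likewise $\Pi<\pi_2$.

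If $\Pi=\pi$, the equal split is optimal at $\pi$. Then $u_1=u_2$ and $0=S(\pi)=\alpha c(2\pi-1)$, contrary to $\lambda_1\neq\lambda_2$. Hence (7.1) holds for every $r\ge0$.

For $r>0$, the same problem arises from *free* waiting, search costs $c-c_0$ and a discounted reward $R=c_0/r$. So discounting alone destroys the conjecture.

**8. Discrete time.** In each period the searcher takes action $a$ at cost $C_a$, where $C_1,C_2>0$ and $C_0\ge0$. The target then moves, with transition probabilities $p_{ij}$. A search of site $i$ overlooks a target which is there with probability $\beta_i=1-\kappa_i\in[0,1)$. There is no discounting, and a penalty $R$ is paid if the target is never found.

We assume that $p_{12},p_{21}>0$ and $\delta=1-p_{12}-p_{21}>0$. Put $\pi=p_{21}/(p_{12}+p_{21})$ and

$$P=\begin{pmatrix}p_{11}&p_{21}\\p_{12}&p_{22}\end{pmatrix},\qquad E_1=\operatorname{diag}(\beta_1,1),\qquad E_2=\operatorname{diag}(1,\beta_2).$$

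Let $N_0=P$ and $N_i=PE_i$. We use the same symbols for the induced nondecreasing maps of the belief. A plan is a word in the letters $0,1,2$. The minimum risk is concave and homogeneous, and satisfies

$$V=\min_aF_a,\qquad F_a(m)=C_a|m|+V(N_am).$$

We call $a$ *optimal at $x$* if $F_a(x)=V(x)$. As in [5], the infimum over plans need not be attained when $C_0=0$. However, a rule which takes a nonoptimal action at $x$ loses at least $F_a(x)-V(x)$ from there. So the examples below also exclude nearly optimal rules with fewer thresholds.

THEOREM 8.1. *Let $C_0=0$. The beliefs at which waiting is optimal form an interval containing $\pi$. If action 2 is optimal at $x'$ and action 1 at $x$, with $x,x'\in(0,1)$, then $x'\le x$. Hence three thresholds suffice to select an optimal action everywhere.*

*Three can be necessary. Let $C_1=C_2=1$, $\beta_1=1/2$, $\beta_2=0$, $R=3$, $p_{21}=5\varepsilon/6$ and $p_{12}=\varepsilon/6$, with $\varepsilon$ small. Then the unique optimal actions at $x=0.5,\ 0.7,\ 0.8,\ 0.9$ are $2,1,0,1$.*

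Thus the theorem of [5] does not survive overlooking at a single site.

THEOREM 8.2. *For every $n$ there is an instance with $C_0>0$, and there are beliefs $x_1<\dots<x_{2n}$, at which the unique optimal action is alternately to wait and to search site 1.*

Both theorems are proved in the Appendix. The proofs use the classical device of interchanging two consecutive actions. The examples are perturbations of searches for a motionless target, in the first case with an option to stop as in Ross [10].

## APPENDIX: PROOFS OF SELECTED RESULTS

PROOF OF LEMMA 5.1. Follow an optimal plan from $y$, and let $T$ be the first time at which the belief is in $A_1$. Before $T$ we have $v_1=0$. So $\dot x\ge f_0(x)$, and the belief stays above $p$. By (3.4),

$$\tfrac{d}{dt}(u_1-u_2)=(\lambda+r)(u_1-u_2)+\alpha_1v_1u_1-\alpha_2v_2u_2 .\tag{A.1}$$

Since $u_1-u_2=V'(y)<0$ initially and $u(t)$ is bounded, $T$ is finite.

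Suppose that $T>0$. The point $x(T)$ is a limit of points of $A_0\cup A_2$, and it is not in $A_2$ by (5.1). So $x(T)\in A_0$ and $x(T)<\pi$. The belief cannot cross $\pi$ downwards before $T$, and therefore it increases on $[0,T]$.

Just before $T$ the plan waits, and $g_1[t]<0=g_1[T]$. By (3.7), $S_1(x(t))<0$ for some $t$. Hence $S_1(y)<0$, by Lemma 3.3. If $y\in A_2$, then $g_2[0]\ge0>g_2[T]$ and $\dot g_2=S_2$. This gives $S_2(y)<0$ in the same way.

Suppose that $T=0$. Then $y\in A_0\cap A_1$ and $y\notin A_2$. If $S_1(y)>0$, then $g_1[t]<0$ for small $t>0$. So $x(t)\in A_0\setminus A_1$ and $S_1(x(t))>0$, contrary to the first case. □

PROOF OF LEMMA 5.2. Let $x\in A_0$, and let $y>x$ belong to $A_0\cup A_2$. Lemmas 5.1 and 3.3 give $S_1<0$ on $\mathcal D\cap(0,y)$, which proves the last assertion.

Suppose that some $z\in(x,y)$ lies in $A_1$, and follow an optimal plan from $z$. By (5.1) and (3.7), $g_1[t]$ is positive and increasing for $t>0$, as long as the belief stays in $(x,y)$. The belief cannot reach $x$ or $y$, where $g_1\le0$. This contradicts (3.6). Hence $A_1\cap(x,y)=\varnothing$, and in particular $A_1\cap(p,q)=\varnothing$.

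Suppose now that $y\in A_2$. An optimal plan from $z\in\mathcal D\cap(x,y)$ does not search site 1 before it reaches $y$, at a finite time $T$. Therefore

$$g_2(z)=g_2[T]-\int_0^TS_2[t]\,dt\ge-\int_0^TS_2[t]\,dt .$$

The function $S_2/m_2$ is increasing and negative at $y$. The belief moves at bounded speed, and $|m|$ decays at a bounded rate. So the right-hand side stays bounded away from zero as $z\downarrow x$. This contradicts $g_2(x)\le0$. □

PROOF OF THEOREM 7.1. Necessity is contained in Theorem 6.1. Assume (7.1), say with $\pi_1<\Pi<\pi$. Write $V_c$ for the value when $c_0=c$, and let $\mathcal F$ be the set of $c$ for which (B) holds.

The function $h_0$ formed from $V^\circ$ equals $c_0-\eta$. If $c\ge c^*$, verification as in Proposition 4.1 gives $V_c=V^\circ$. If $c<c^*$, then $h_0\ge0$ fails for $V^\circ$, so $V_c\ne V^\circ$. Also $\eta\le c_i-\alpha_im_iu_i$, which gives $c^*\le\min(c_1,c_2)$.

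*Step* 1. In the problem without waiting, the mixture which holds the belief at $\Pi$ has $\alpha_1v_1>\alpha_2v_2$, because $f_0(\Pi)>0$. Its vector $u$ is constant, so (A.1) forces $u_1<u_2$. Thus $(V^\circ)'(\Pi)<0$ and $\eta(\Pi)>0$.

For $x\ge\Pi$, the equations $h_1=0$ and $h_2=D$ give

$$V^\circ=\frac{c_1-\eta}{\alpha_1}+\frac{c_2-\eta-D}{\alpha_2}.$$

From $x$ the belief reaches $\Pi$ in time $O(x-\Pi)$, and $S(\Pi)=0$. By (3.7), $D(x)=o(x-\Pi)$. Hence $\eta$ has a strictly positive right derivative at $\Pi$.

*Step* 2. Suppose that $0<c\le c^*$ and $V_c=V^\circ$ near $\Pi$. We show that every $c'<c^*$ close enough to $c$ lies in $\mathcal F$.

We have $\eta\le c$ near $\Pi$, so $\eta(\Pi)<c$ by Step 1. The ratio $V_{c'}/V_c$ lies between $1$ and $c'/c$. By concavity, the supergradients of $V_{c'}$ converge to the gradient of $V^\circ$ as $c'\to c$, uniformly on a small interval around $\Pi$.

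So for $c'$ close to $c$, waiting is not active on that interval. Only action 2 is active near its left end, and only action 1 near its right end. If a two-threshold rule were optimal, its waiting interval would therefore be empty. Then $V_{c'}=V^\circ$, which is false. Hence $c'\in\mathcal F$.

*Step* 3. By Step 2 and Theorem 6.1, $\mathcal F$ is open and contains all $c$ slightly below $c^*$. If $c\in\mathcal F$ and $c<c'<c^*$, then $V_c\le V_{c'}\le V^\circ$. So $V_{c'}=V^\circ$ near $\Pi$, and $c'\in\mathcal F$. Thus $\mathcal F=(c_*,c^*)$, with $c_*\ge\eta(\Pi)>0$.

*Step* 4. Take $c_0=c_*$. By continuity, $V=V^\circ$ on $(0,\Pi]$. An optimal plan reaches $\Pi$ from the left, so $\Pi\in\mathcal D$. Hence $\Pi\in A_1\cap A_2$ and $V'(\Pi)<0$.

As $\Pi<\pi$, this excludes the myopic case, and it shows that $A_0\subset(0,\pi)$. Since $V\neq V^\circ$ and (A) holds, the rule has the pattern $2,0,1$ with $p<q$. Lemma 5.2 gives $\Pi\le p$. If $\Pi=p$, then $\Pi\in A_0\cap A_1$ and $S_1(\Pi)=0$, contrary to the same lemma.

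So $\Pi<p$, and there is an interval to the right of $\Pi$ on which only action 2 is active. By convergence of supergradients, a subinterval keeps this property when $c_0$ is slightly larger than $c_*$. For such $c_0$, alternative (B) holds with $z_1=\Pi$. Therefore $z_2<z_3$. □

PROOF OF THEOREM 8.1, FIRST PART. Put $W=V(\pi)$. Since $V(x)\le V(N_0^jx)\to W$, the set $I=\{V=W\}$ is the interval on which $V$ is maximal. Waiting is optimal on $I$. Off $I$ it is not, because $V(N_0x)\ge\delta V(x)+(1-\delta)W>V(x)$.

Let $B_i$ be the set of $x\in(0,1)$ at which action $i$ is optimal. Put $w_1=C_1/(\kappa_1W)$ and $w_2=1-C_2/(\kappa_2W)$. The inequalities $W\le F_i(\pi)$ give $w_2\le\pi\le w_1$. Directly from the equation for $V$,

$$y\in B_1,\ N_1y\in I\ \Rightarrow\ y\ge w_1;\qquad y\in B_2,\ N_2y\in I\ \Rightarrow\ y\le w_2 .\tag{A.2}$$

*Interchange.* Let $\widetilde V=V\circ P$. The cost of beginning with the word $21$ exceeds that of beginning with $12$ by

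$$\Sigma(m)=C_2\kappa_1m_1-C_1\kappa_2m_2+\widetilde V(E_1PE_2m)-\widetilde V(E_2PE_1m).$$

Suppose that $b=\beta_1\beta_2>0$. The matrices

$$K_s=\begin{pmatrix}\beta_1p_{11}&bp_{21}/s\\ sp_{12}&\beta_2p_{22}\end{pmatrix},\qquad b\le s\le1,$$

join $E_2PE_1$ to $E_1PE_2$ and have determinant $b\delta>0$. Let $\tilde u\ge0$ be a supergradient of $\widetilde V$ at $K_sm$. Then

$$\frac{\Sigma}{m_1}=C_2\kappa_1-C_1\kappa_2\frac{m_2}{m_1}+\int_b^1\Big(p_{12}\tilde u_2-\frac{bp_{21}}{s^2}\,\frac{m_2}{m_1}\,\tilde u_1\Big)ds ,$$

which is strictly increasing in $x$. If $b=0$, both matrices have rank at most one. Then $\Sigma$ is linear, and it is negative at $x=0$.

In either case there is $\zeta\in[0,1]$ with $\Sigma<0$ to its left and $\Sigma>0$ to its right. Therefore

$$y\in B_1,\ N_1y\in B_2\ \Rightarrow\ y\ge\zeta;\qquad y\in B_2,\ N_2y\in B_1\ \Rightarrow\ y\le\zeta .\tag{A.3}$$

We need one more implication:

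$$y\in B_1,\ N_1y\in I,\ z\ge y,\ N_2z\ge y\ \Rightarrow\ z\ge\zeta,\ \text{ strictly if }z>\pi .\tag{A.4}$$

Indeed $z\ge w_1\ge\pi\ge w_2$. So the linear part of $\Sigma(z)$ is nonnegative, and it is positive if $z>\pi$. Next,

$$(E_2PE_1-E_1PE_2)m=(1-b)(p_{21}m_2,\,-p_{12}m_1).$$

Thus, at $z$, the vector $N_2N_1m$ has no more mass than $N_1N_2m$, and at least as high a belief. The belief $N_1N_2z$ is at least $N_1y\in I$, and $V$ is nonincreasing beyond that point. Hence the remaining part of $\Sigma(z)$ is nonnegative, and (A.4) follows.

*Runs.* The orbits of $N_i$ converge monotonically to a fixed point $\pi_i$, and $\pi_1<\pi<\pi_2$. Let $u$ be the risk vector of searching site 1 forever. It satisfies $(1-\delta)(u_1-u_2)=-\kappa_1(P^{\mathsf T}u)_1<0$. If an $N_1$-orbit stayed in $B_1$, then $V$ would agree with $u$ along it and at $\pi_1$. This would give $V(\pi_1)>u\cdot(\pi,1-\pi)\ge W$, which is impossible. The same applies to site 2.

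So the $N_i$-orbit of any $x\in B_i$ has a *last point* $y$ before it first leaves $B_i$. This point lies between $x$ and $\pi_i$, and $y\neq\pi_i$.

By symmetry we may assume that $\zeta\ge\pi$. Let $x\in B_1$ and $x'\in B_2$ have last points $y$ and $y'$. By (A.2) and (A.3), $y\ge\pi$, and so $x\ge y$. If $N_2y'\in I$, then $x'\le y'\le w_2\le x$, and we are done. Otherwise $N_2y'\in B_1$ and $y'\le\zeta$.

Suppose that $\zeta\le\pi_2$, so that $x'\le y'\le\zeta$. If $y<\zeta$, then $N_1y\in I$ by (A.3), and (A.4) with $z=y$ gives a contradiction. Hence $x\ge y\ge\zeta\ge x'$.

Suppose that $\zeta>\pi_2$. The last point $\bar y$ of the $N_1$-orbit of $N_2y'$ satisfies $\bar y\le N_2y'<\zeta$. So $N_1\bar y\in I$. If $\bar y\le\pi_2$, apply (A.4) with $z=\bar y$. If $\bar y>\pi_2$, then $y'>N_2y'\ge\bar y$, and we apply it with $z=y'$. Both give a contradiction, so this case does not occur. □

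The two examples have $\beta_2=0$, $C_2=1$, $R=3$ and

$$p_{21}=\varepsilon\pi,\qquad p_{12}=\varepsilon(1-\pi),\qquad C_0=\varepsilon\gamma .$$

Write $V_\varepsilon$ for the value. For a motionless target, searching site 1 exactly $k$ times, then site 2, then site 1 forever, has the risk vector

$$u^k=\big(C_1/\kappa_1+\beta_1^k,\ kC_1+1\big).$$

The function $U(m)=\inf_ku^k\cdot m$ is concave and continuous, and it satisfies $U(m)\le C_i|m|+U(E_im)$ for $i=1,2$.

LEMMA A.1. *As $\varepsilon\to0$ we have $V_\varepsilon\le U+o(1)$, uniformly on $[0,1]$.*

*Let $\Phi:[0,1]\to[0,R]$ be continuous, and extend it homogeneously. Suppose that $\Phi(m)\le C_i|m|+\Phi(E_im)$ for $i=1,2$. Suppose also that, for some $\omega\ge0$,*

$$\Phi(x)\le\gamma\tau+\Phi\big(\pi+e^{-\tau}(x-\pi)\big)+\omega\qquad\text{for all }x\text{ and all }\tau\ge0 .$$

*Then $V_\varepsilon\ge\Phi/\big(1+\omega/\min_iC_i\big)-o(1)$, uniformly.*

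PROOF. For the upper bound, use a word $1^k21^j$ followed by alternating searches. The cost of alternating is bounded as $\varepsilon\to0$, and finitely many pairs $(k,j)$ approximate $U$ uniformly.

For the lower bound, divide a plan into blocks, each consisting of some waits and one search. A wait of $j$ periods corresponds to $\tau=-j\log(1-\varepsilon)$. Over a block starting from $m$, the function $\Phi$ decreases by at most the cost of the block plus $(\omega+o(1))|m|$. This uses uniform continuity of $\Phi$; for large $\gamma\tau$ it is trivial. The sum of $|m|$ over the blocks is at most the total cost divided by $\min_iC_i$. Any mass which is never found pays $R\ge\Phi$. Summing over the blocks proves the claim. □

PROOF OF THEOREM 8.1, SECOND PART. Here $\gamma=0$, $\pi=5/6$ and $u^k=(2+2^{-k},k+1)$. Put $W_0=U(\pi)=19/8$.

Let $\Phi$ be the minimum of $U$ and of the costs, for a motionless target, of searching site 1 some $k\ge0$ times and then paying $W_0$ on the remaining mass. It is concave and at most $W_0$. It satisfies both search inequalities of Lemma A.1, since $\Phi(1)=U(1)=2$.

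For $x\le16/19$ we have $1+W_0(1-x/2)\ge W_0$, and a search of site 1 lowers $x$. So $\Phi=\min(U,W_0)$ on $[0,16/19]$. In particular $\Phi$ is maximal at $\pi$, and we may take $\omega=0$. Since $V_\varepsilon\le V_\varepsilon(\pi)$, Lemma A.1 gives

$$\Phi-o(1)\le V_\varepsilon\le\min(U,W_0)+o(1),\qquad V_\varepsilon(\pi)\to2.375 .$$

Using $F_i(m)\ge1+\Phi(E_im)-o(1)$, we obtain the following bounds, up to $o(1)$.

| $x$ | $0.5$ | $0.7$ | $0.8$ | $0.9$ |
|---|---|---|---|---|
| $V_\varepsilon$ at most | $2$ | $2.35$ | $2.375$ | $2.3125$ |
| $F_1$ at least | $2.25$ | | $2.4$ | |
| $F_2$ at least | | $2.4$ | $2.6$ | $2.8$ |

At $0.5$, $0.7$ and $0.9$ we have $V_\varepsilon<V_\varepsilon(\pi)$, so waiting is not optimal. The table excludes the remaining alternatives. □

PROOF OF THEOREM 8.2. Take $\pi=3/4$ and $C_1=\kappa_1=\kappa$, and put $\beta=1-\kappa$. We choose $\kappa$ small first, and then $\varepsilon$ small depending on $\kappa$. Every search costs at least its probability of success, so $V_\varepsilon\ge1$.

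*Step* 1 (*the motionless value*). With $y=x/(1-x)$, put

$$s(x)=\log y-1/y,\qquad \varphi(x)=(\pi-x)s(x).$$

From $s'=1/(x^2(1-x))$ we get $\varphi''<0$ on $(0,\pi)$. As $s(0.61)<0<s(\pi)$, the function $\varphi$ attains its maximum $\varphi^*>0$ at some $\hat x\in(0.61,\pi)$.

Let $\xi_k$ be the belief with odds $\beta^{-k}$. On $[\xi_{k-1},\xi_k]$ we have $U=u^k\cdot m$, with slope $-s_k$, where $s_k=k\kappa-\beta^k$. On compact subsets of $(1/2,1)$ these intervals have length of order $\kappa$, and

$$u^k=\big(1/x,\ 1/x+s(x)\big)+O(\kappa).\tag{A.5}$$

Moreover $(\pi-\xi_{k-1})s_k=\varphi_\kappa(\xi_{k-1})$, where

$$\varphi_\kappa(x)=(\pi-x)\Big[\frac{\kappa\log y}{-\log\beta}+\kappa-\frac\beta y\Big].$$

We have $\varphi_\kappa=\varphi+O(\kappa)$ in $C^2[1/2,\pi]$. Choose

$$\gamma=\max_{[1/2,\pi]}\varphi_\kappa-\kappa^{7/4}.$$

Then $\Omega=\{\varphi_\kappa>\gamma\}$ is an interval extending a distance of order $\kappa^{7/8}$ to each side of $\hat x$.

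*Step* 2 (*approximation*). Since $U$ decreases on $[\pi,1]$, Lemma A.1 applies to $\Phi=U$ with

$$\omega=\int_0^\pi\Big(-U'(x)-\frac{\gamma}{\pi-x}\Big)^+dx .$$

On $[\xi_{k-1},\xi_k]$ the integrand vanishes unless $\xi_{k-1}\in\Omega$. In that case it is $O(\kappa^{7/4})$, and it is supported on an interval of length $O(\kappa^{7/4})$. There are $O(\kappa^{-1/8})$ such indices, so $\omega=O(\kappa^{27/8})$. For small $\varepsilon$ we conclude that

$$|V_\varepsilon-U|=O(\kappa^{19/8}).$$

By concavity, the supergradients of $V_\varepsilon$ satisfy (A.5). On the middle third of $[\xi_{k-1},\xi_k]$, its slopes are $-s_k+O(\kappa^{11/8})$.

*Step* 3 (*searching at midpoints*). Let $z$ be the midpoint of $[\xi_{k-1},\xi_k]$, where $\xi_{k-1}\in\Omega$. There is $\theta>0$, independent of $\kappa$, such that $(\pi-z)s_k\le\gamma+\kappa^{7/4}-\theta\kappa$. Hence

$$V_\varepsilon(z)-V_\varepsilon(N_0z)\le\varepsilon(\pi-z)\big(s_k+O(\kappa^{11/8})\big)<C_0 ,$$

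and waiting is not optimal. Also $F_2(z)\ge1+z$, which exceeds $U(z)$ by an amount bounded away from zero. So only action 1 is optimal at $z$.

*Step* 4 (*interchange*). We claim that no optimal word begins with $10$ at a belief $x\le\hat x-\kappa^{15/16}$. Suppose that one does. Then $V_\varepsilon$ decreases somewhere between $N_1x$ and $N_0N_1x$, which forces $x\ge0.6$.

Let $\tilde u$ be a supergradient of $V_\varepsilon\circ P$ at $PE_1m$. Replacing $10$ by $01$ changes the cost by at most

$$C_0\kappa x+\tilde u\cdot(E_1P-PE_1)m=\kappa\varepsilon\big[\gamma x+(1-\pi)x\tilde u_2-\pi(1-x)\tilde u_1\big].$$

By (A.5) and the formula for $s'$, the bracket equals

$$x\big(\varphi^*-\varphi(x)\big)-x(1-x)\varphi'(x)+O(\kappa).$$

By concavity this is at most $-x(1-\hat x)\varphi'(x)+O(\kappa)$. It is negative, because $\varphi'(x)$ is at least of order $\kappa^{15/16}$. This contradicts optimality.

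*Step* 5 (*waiting at corners*). Let $\xi=\xi_{k-1}\in\Omega$ satisfy $\xi\le\hat x-\kappa^{15/16}$. Wait until the belief has moved slightly to the right of $\xi$, and then use the upper bound of Lemma A.1. Since $(\pi-\xi)s_k>\gamma$, this shows that $\limsup_{\varepsilon\to0}V_\varepsilon(\xi)<U(\xi)$.

On the other hand, a word which does not wait before its first search of site 2 costs at least $U(\xi)-o(1)$. For words beginning with $1^j2$ and bounded $j$, this follows from $V_\varepsilon\ge1$. For large or infinite $j$, the initial searches alone cost more than $U(\xi)$.

Optimal words exist because $C_0>0$. By the above, each of them begins with $1^j0$ for some $j\ge0$. Searching site 1 keeps the belief at or below $\xi$, so Step 4 gives $j=0$. Thus only waiting is optimal at $\xi$.

The number of these consecutive corners is of order $\kappa^{-1/8}$, and they alternate with the midpoints of Step 3. Taking $\kappa$ small completes the proof. □
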